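\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\req}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{An Integrable Single-Channel Model for the BCS-BEC Crossover in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spin-1/2 fermions with the $1/\sinh^2$ exchange interaction, taken at attractive coupling $-g$, pass through the entire BCS-BEC crossover in one dimension. The Hamiltonian has no molecular fields and is integrable for every particle number. It is well defined for $0\le g<1/2$, a range that does not shrink with the number of particles. For an interaction of infinite range we obtain the complete spectrum on a ring. For finite range we prove that the gas is stable, find three terms of its high-density energy with an explicit error bound, and show that the ground state evolves from the free Fermi sea into a condensate of point-like singlet dimers as $g$ grows from $0$ to $1/2$. For all couplings $c_1>c_2>0$, the $S$-matrix completes that of the resonant model of Ren and Aleiner, whose Bethe ansatz was justified only at the two-body level. Within the asymptotic Bethe ansatz, the Fermi sea of two-strings then exists at every density, with no limiting Fermi momentum and with a positive spin gap. The Yang-Gaudin and Lieb-Liniger models are its two limits.
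\end{abstract}

\maketitle

\section{Introduction}

Exactly solvable models provide most of the controlled results on cold gases in one dimension, and the pairing of spin-1/2 fermions is among their best studied applications \cite{Guan}. The Yang-Gaudin model \cite{Gaudin,Yang} describes large Cooper pairs at weak attraction, but at strong attraction its pairs become hard-core bosons. The weakly repulsive molecules of the BEC side belong to a different model, that of Lieb and Liniger \cite{LL}. The two can be joined at infinite coupling \cite{Fuchs,Tokatly}, at the price of changing the Hamiltonian midway and making the molecules unbreakable.

Ren and Aleiner \cite{RA} proposed to cover the whole crossover with one Hamiltonian. They coupled the atoms to molecular fields and tuned the resonances so that the two-body $S$-matrix, which depends on two couplings $c_1$ and $c_2$, obeys the Yang-Baxter equation. For $c_1>c_2>0$ the Bethe equations give a Fermi sea of two-strings with both desired limits. Three difficulties remain. First, as those authors point out, three- and four-body collisions in their model do not factorize. Related two-channel models are known to be nonintegrable \cite{Yurovsky,Kristensen}, although integrable resonance models exist for chiral particles \cite{Gurarie,Prem}. Second, the crossover regime is reached only with bosonic atoms: the tuning conditions of their fermionic model imply $|t_\Pi|^2=c_1c_2(c_2-c_1)$ for the coupling to the scalar resonance, which excludes $c_1>c_2>0$. Third, the integral equation for the ground state loses positivity at a limiting Fermi momentum $Q^*$.

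Here we remove all three difficulties by using another Hamiltonian, the exchange version of the Calogero-Sutherland model \cite{HaHaldane,Poly,MP,SS,BGHP,KK}. Its algebraic structure is well known, and it has been solved for positive coupling $\lambda$ \cite{SS,KK}. For $\lambda=-g<0$ and unrestricted permutation symmetry, the natural weight is integrable only if $g<1/N$, where $N$ is the number of particles \cite{OpdamCusp}. Spin-dependent Jack polynomials at negative coupling have been used as quantum Hall wave functions \cite{EB}, and a Fermi sea of pairs occurs in the different sinh-cosh model \cite{SR}. Our observation, which to our knowledge is new, is that the Pauli principle for two spin states extends the allowed range to $g<1/2$ for every $N$, and that this range is precisely a BCS-BEC crossover.

Section~\ref{sec:model} defines the model and establishes its integrability. Section~\ref{sec:zero} solves the case of infinite range. Section~\ref{sec:bounds} proves the crossover for finite range and bounds the ground state energy. None of this relies on a Bethe ansatz hypothesis. Sections~\ref{sec:sea}--\ref{sec:field} use the asymptotic Bethe ansatz and the string hypothesis, as Ref.~\cite{RA} does, to obtain the equation of state at all densities and the spin gap. We close with a summary and the limitations of the construction.

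\section{The Model and Its Integrability}
\label{sec:model}

\subsection{Model}
\label{sec:def}

We take $N$ fermions with spin 1/2, in units $\hbar=2m=1$, with the Hamiltonian
\begin{equation}
\label{eq:H}
H=-\sum_j\partial_j^2+2g\sum_{i<j}(g-P_{ij})\,v(x_{ij}),\qquad
v(x)=\frac{\alpha^2}{4\sinh^2(\alpha x/2)}.
\end{equation}
Here $x_{ij}=x_i-x_j$, the operator $P_{ij}=(1+\bm\sigma_i\cdot\bm\sigma_j)/2$ exchanges spins, and $1/\alpha$ is the range. On a ring of length $L$, $v$ is replaced by the sum of its periodic images. For $\alpha\to0$ this sum becomes $v_0(x)=(\pi/L)^2/\sin^2(\pi x/L)$, and we write $H_0$ for the corresponding Hamiltonian.

The behavior at short distances is part of the definition. We call a wave function \emph{admissible} if
\begin{equation}
\label{eq:domain}
\Psi=J^{-g}\varphi ,
\end{equation}
where $\varphi$ is a smooth spinor, antisymmetric under simultaneous exchange of positions and spins. On the ring $J=\prod_{i<j}|\sin(\pi x_{ij}/L)|$ and $\varphi$ is periodic. On the line $J=\prod_{i<j}|\sinh(\alpha x_{ij}/2)|$ and $\varphi$ has compact support. Locally the two classes coincide.

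Two atoms thus behave as $|x|^{-g}$ in the singlet channel and as $\mathrm{sgn}(x)|x|^{1-g}$ in the triplet channel. This condition is what makes the singlet channel attractive. On the line it has the bound state
\begin{equation}
\label{eq:dimer}
\psi(x)=|\sinh(\alpha x/2)|^{-g},\qquad E=-c^2/2,\qquad c\equiv g\alpha .
\end{equation}
As $g\to1/2$ the norm of $\psi$ concentrates at $x=0$, while the binding energy stays finite. The dimer then plays the role of a closed-channel molecule. For $g\ge1/2$ its norm diverges.

Larger clusters impose no further restriction: \emph{for $0\le g<1/2$, every admissible function is square integrable, whatever the value of $N$.} To see this, note that a component of $\varphi$ with given spins is antisymmetric among atoms of like spin. It is therefore bounded by a constant times the product of the distances between such atoms. The constant is controlled by finitely many derivatives of $\varphi$.

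We estimate the norm by the usual decomposition into sectors. Cut the ring at the largest gap between neighbors, and split the chain repeatedly at its largest remaining gap. This produces a tree of clusters, and we call a sector the set of configurations with a given ordering and tree. Let $t_A$ be the largest gap inside cluster $A$. Put $r_A=t_A/t_{A'}\le1$, where $A'$ is the parent of $A$ and $t_{A'}=L$ for the root. The distance between two atoms is comparable to $t_A$ for the smallest cluster containing both. The integral of $|\Psi|^2$ over a sector is therefore at most
\begin{equation}
\label{eq:sector}
C\prod_A\int_0^1 r_A^{d_A-1}\,dr_A .
\end{equation}
For a cluster of $\nu=\nu_\uparrow+\nu_\downarrow$ atoms, the measure, the Pauli zeros and the factor $J^{-2g}$ give
\begin{equation}
\label{eq:dA}
\begin{split}
d_A&=(\nu-1)+\nu_\uparrow(\nu_\uparrow-1)+\nu_\downarrow(\nu_\downarrow-1)-g\nu(\nu-1)\\
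&=\left(\tfrac12-g\right)\nu(\nu-1)+\tfrac12(\nu-2)+\tfrac12(\nu_\uparrow-\nu_\downarrow)^2 .
\end{split}
\end{equation}
A pair of opposite spins has $d_A=1-2g$. Every other cluster has $d_A\ge1$ for all $g\le1/2$. This proves the claim on the ring, and the line is treated in the same way. It also shows that pairs are the only clusters that become critical at $g=1/2$.

\subsection{Integrability}

Let $z_j=e^{\alpha x_j}$, and let $\Pi_{jl}$ exchange two positions. We use the Dunkl-Cherednik operators and their power sums,
\begin{equation}
\label{eq:D}
D_j=z_j\frac{\partial}{\partial z_j}+\lambda\sum_{l\ne j}\frac{z_{\max(j,l)}}{z_j-z_l}(1-\Pi_{jl})-\lambda\Big(j-\frac{N+1}{2}\Big),\qquad
I_r=\sum_j(-i\alpha D_j)^r .
\end{equation}
For $H_0$ on the ring one replaces $\alpha$ by $2\pi i/L$ in these formulas. The following facts are standard \cite{BGHP,Opdam}:
\begin{enumerate}
\item[(i)] The $D_j$ preserve smoothness and commute with each other.
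\item[(ii)] The $I_r$ commute with all $\Pi_{jl}$.
\item[(iii)] $J^{\lambda}I_2J^{-\lambda}=-\sum_j\partial_j^2+2\lambda\sum_{i<j}(\lambda-\Pi_{ij})v(x_{ij})$.
\item[(iv)] For $\lambda>0$ the $I_r$ are symmetric with respect to the weight $J^{2\lambda}$.
\end{enumerate}
The first three hold for every $\lambda$. On fermions $\Pi_{ij}=-P_{ij}$, so at $\lambda=-g$ the operator in (iii) is \req{eq:H}.

It remains to continue (iv). For smooth antisymmetric spinors $\varphi,\varphi'$ and real $\lambda$, consider
\begin{equation}
\int J^{2\lambda}\left[\varphi'^\dagger I_r\varphi-(I_r\varphi')^\dagger\varphi\right]d^Nx .
\end{equation}
By (i) and (ii), $I_r\varphi$ is a polynomial in $\lambda$ whose coefficients are again smooth antisymmetric spinors. By \req{eq:sector}, the integral extends analytically to $\mathrm{Re}\,\lambda>-1/2$. It vanishes for $\lambda>0$, and hence throughout this half-plane.

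We conclude that \emph{for all $N$ and $0\le g<1/2$, the operators $J^{-g}I_rJ^{g}$, $r=1,\dots,N$, preserve the admissible functions, are symmetric on them, commute with each other, and include the Hamiltonian.} The admissible functions cover collisions of any number of atoms, so no separate three- or four-body condition arises.

In the region $x_1\gg\dots\gg x_N$ on the line, the exchange terms in \req{eq:D} are exponentially small, and the charges reduce to $\sum_j(-i\partial_j)^r$. The set of asymptotic momenta is thus conserved. By the standard argument \cite{SS,Book}, the scattering is nondiffractive and factorizes into two-body collisions.

For relative momentum $k$, the two-body solution that behaves as $x^s$ at the origin has the asymptotic form
\begin{equation}
\psi\propto\frac{\Gamma(-ik/\alpha)}{\Gamma(s-ik/\alpha)}e^{-ikx/2}+\frac{\Gamma(ik/\alpha)}{\Gamma(s+ik/\alpha)}e^{ikx/2},\qquad x\to+\infty .
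\end{equation}
Taking $s=-g$ for the singlet and $s=1-g$ for the triplet gives the $S$-matrix of Ref.~\cite{SS} at negative coupling:
\begin{equation}
\label{eq:S}
S(k)=a(k)\,\frac{k-icP}{k-ic},\qquad
a(k)=\prod_{m=1}^\infty\frac{(m-g)\alpha+ik}{(m-g)\alpha-ik}\cdot\frac{m\alpha-ik}{m\alpha+ik}.
\end{equation}
Keeping only the first fraction with $m=1$ gives the $S$-matrix of Ref.~\cite{RA}, up to the sign that relates fermions to bosons, with
\begin{equation}
\label{eq:map}
c_1=(1-g)\alpha,\qquad c_2=g\alpha .
\end{equation}
This maps $\alpha>0$, $0<g<1/2$ one to one onto $c_1>c_2>0$. For each such pair of couplings, the remaining scalar factors complete the resonant $S$-matrix to that of an integrable Hamiltonian.

\section{Regime of Infinite Range with $\alpha=0$}
\label{sec:zero}

In this section we diagonalize $H_0$ and follow its ground state to $g=1/2$. We then bound the fluctuations in that state, which will control the model at $\alpha>0$.

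\subsection{Complete Spectrum}

Acting on a monomial $\prod_jz_j^{\kappa_j}$, the operator $I_2$ returns a multiple of it, plus monomials whose exponents are squeezed toward each other \cite{BGHP,KK}. It is therefore triangular on Slater determinants of plane waves. The diagonal entries are
\begin{equation}
\label{eq:spec}
E(\kappa)=\Big(\frac{2\pi}{L}\Big)^2\sum_{j=1}^N\Big[\kappa_j-g\Big(j-\frac{N+1}{2}\Big)\Big]^2 ,
\end{equation}
where $\kappa_1\le\dots\le\kappa_N$ are integers, none occurring more than twice.

The determinants with all $|\kappa_j|$ below a given bound span a finite-dimensional invariant space. By Sec.~\ref{sec:model}, $H_0$ is symmetric on it with respect to a positive scalar product, so it has an orthonormal eigenbasis there. The Fourier series of a smooth $\varphi$ converges with all derivatives. By \req{eq:sector}, these spaces are then dense among the admissible functions in the graph norm of $H_0$, and the admissible functions are dense in the Hilbert space. Hence \emph{$H_0$ is essentially self-adjoint, and \req{eq:spec} is its complete spectrum.} Each singly occupied integer contributes a factor of 2 to the multiplicity.

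From now on we take $N=2M$ with $M$ odd, and write $n=N/L$ and $k_F=\pi n/2$. Put $b_a=a-(M+1)/2$ for $a=1,\dots,M$, and
\begin{equation}
\kappa_{2a-1}=b_a+u_a,\qquad \kappa_{2a}=b_a+u'_a .
\end{equation}
The condition $\kappa_{j+2}\ge\kappa_j+1$ makes both $u_a$ and $u_a'$ nondecreasing. Equation~(\ref{eq:spec}) becomes
\begin{align}
\label{eq:exc}
\Big(\frac{L}{2\pi}\Big)^2(E-E_0)&=2(1-2g)\sum_ab_a(u_a+u_a')+\sum_a\left(u_a^2+u_a'^2+gu_a-gu_a'\right),\\
\label{eq:E0}
E_0&=\Big(\frac{2\pi}{L}\Big)^2\Big[\frac{(1-2g)^2M(M^2-1)}{6}+\frac{g^2M}{2}\Big].
\end{align}
The last sum in \req{eq:exc} is at least $1-g$ unless all $u_a$ and $u'_a$ vanish.

A nondecreasing integer sequence is a sum of steps, each of which raises the top $\ell$ entries or lowers the bottom $\ell$ entries by one. A step carries momentum $\pm2\pi\ell/L$. It contributes $\ell(M-\ell)\ge\frac M2\,\mathrm{dist}(\ell,M\mathbb Z)$ to $2\sum_ab_au_a$, and this distance is subadditive. Consequently the ground state is unique, and an excited state of momentum $q$ obeys
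\begin{equation}
\label{eq:gap}
E-E_0\ge\frac{2\pi^2}{L^2},\qquad\quad E-E_0\ge(1-2g)k_F|q|\quad\text{if }|q|\le k_F .
\end{equation}

The free Fermi sea $\varphi_{\rm FS}$ cannot be squeezed. The ground state is therefore the spin singlet
\begin{equation}
\Psi_0\propto J^{-g}\varphi_{\rm FS},
\end{equation}
which continues the Jastrow state of Refs.~\cite{HaHaldane,KK} to attraction. In the thermodynamic limit $E_0/L=\pi^2(1-2g)^2n^3/12$. The excitation $u_M'=1$ gives the sound velocity $(1-2g)v_F$, where $v_F=\pi n$. It falls all the way to zero, whereas in the Yang-Gaudin model it stops at $v_F/2$.

\subsection{Condensation of Dimers}
\label{sec:cond}

\emph{For fixed $N$ and $L$ and $g\to1/2$, the state $\Psi_0$ becomes a condensate of $M$ point-like singlet dimers.} In particular, $|\Psi_0|^2$ converges weakly to $M$ independent uniformly distributed points, each occupied by one atom of either spin.

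Consider the region where the atoms form $M$ pairs of opposite spins, with sizes below $\eta'$ and centers $X_a$ at distances above $\eta\gg\eta'$. Up to normalization and a factor $1+O(\eta'/\eta)$, the wave function there is a product of singlet pair functions $|x|^{-g}$, multiplied by
\begin{equation}
\label{eq:BEC}
\prod_{a<b}\Big|\sin\frac{\pi(X_a-X_b)}{L}\Big|^{2(1-2g)} .
\end{equation}
This region contributes at least $C'(1-2g)^{-M}$ to the squared norm of $J^{-g}\varphi_{\rm FS}$. By Eqs.~(\ref{eq:sector}) and (\ref{eq:dA}), a sector with $p$ such pairs contributes at most $C(1-2g)^{-p}$, with $C$ independent of $g$. Sectors with $p<M$ thus have probability $O(1-2g)$.

In the remaining sectors, a pair is larger than $\eta'$ with probability $O(1-2g)$. Two pairs come closer than $\eta$ with a probability that vanishes with $\eta$ uniformly in $g$, because all other clusters have $d_A\ge1$. We now let $g\to1/2$, then $\eta'\to0$, then $\eta\to0$. The factor (\ref{eq:BEC}) tends to one, which proves the statement.

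\subsection{Density and Spin Fluctuations}
\label{sec:fluct}

Define $n_q=\sum_je^{iqx_j}$ and $\bm s_q=\sum_j\bm\sigma_je^{iqx_j}$. Let $S_n(q)=\langle n_q^\dagger n_q\rangle_0/N$ and $S_s(q)=\langle s_q^{z\dagger}s_q^z\rangle_0/N$ be the structure factors of $\Psi_0$. Since $\Psi_0$ is a singlet, $S_s(0)=0$, and the three spin components fluctuate equally. We show that
\begin{equation}
\label{eq:Sbound}
S_n(q)\le\frac{|q|}{(1-2g)k_F},\qquad S_s(q)\le\frac{2|q|}{k_F}
\qquad\text{for }0<|q|\le q_0\equiv\frac{(1-2g)k_F}{2}.
\end{equation}

For $F=n_q$ or $s_q^z$, the state $F\Psi_0$ is admissible and has momentum $q$. Reflection symmetry and \req{eq:gap} give
\begin{equation}
\label{eq:fsum}
(1-2g)k_F|q|\,\langle F^\dagger F\rangle_0\le\langle F^\dagger(H_0-E_0)F\rangle_0=\tfrac12\langle[F^\dagger,[H_0,F]]\rangle_0 .
\end{equation}
For $F=n_q$ the right side is $Nq^2$, which is the first bound.

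For $F=s^z_q$ with $q=2\pi m/L>0$, the exchange term adds $2g\sum_{i<j}\Phi(x_{ij})(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)$ to the half double commutator. Here $\Phi$ is a Fej\'er kernel,
\begin{equation}
\Phi(x)=v_0(x)\,|1-e^{iqx}|^2=\Big(\frac{2\pi}{L}\Big)^2\sum_{|l|<m}(m-|l|)\,e^{2\pi ilx/L},\qquad\Phi(0)=q^2 .
\end{equation}
Adding and subtracting the terms with $i=j$, we find that the right side of \req{eq:fsum} is
\begin{equation}
N\Big[(1-2g)q^2+2g\Big(\frac{2\pi}{L}\Big)^2\sum_{|l|<m}(m-|l|)\,S_s\Big(\frac{2\pi l}{L}\Big)\Big]\le Nq^2\left[1-2g+2g\bar S(q)\right],
\end{equation}
where $\bar S(q)=\max_{|p|\le q}S_s(p)$. For $q\le q_0$ this gives $S_s(q)\le q/k_F+\bar S(q)/2$. The right side is nondecreasing in $q$, so $\bar S(q)\le2q/k_F$, which is the second bound.

At larger momenta a crude estimate suffices. Let $m_0=\lfloor q_0L/2\pi\rfloor\le N$, and label the harmonics by integers. Positivity of the Fej\'er kernel and \req{eq:Sbound} give, for either choice of $F$ and any $l_0$,
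\begin{equation}
\label{eq:window}
\sum_{|l|<m_0}\Big(1-\frac{|l|}{m_0}\Big)\langle F_{l_0+l}^\dagger F_{l_0+l}\rangle_0
\le\sum_{|l|<m_0}\Big(1-\frac{|l|}{m_0}\Big)\langle n_l^\dagger n_l\rangle_0\le N^2+\frac{Nm_0}{2}\le2N^2 .
\end{equation}
The sum of $\langle F^\dagger F\rangle_0$ over any $m_0$ consecutive harmonics is therefore at most $4N^2$.

\section{Regime of Finite Range with $\alpha>0$}

At finite range the dimers are bound by the energy in \req{eq:dimer}. We first derive bounds that follow directly from the Hamiltonian, and then turn to the Bethe equations.

\subsection{Ground State Energy and the Crossover}
\label{sec:bounds}

Let $e$ be any limit point of the ground state energy per length as $N,L\to\infty$ at fixed $n$. Define
\begin{equation}
\label{eq:e0}
e_0=\frac{\pi^2(1-2g)^2}{12}n^3+\frac{g(1-2g)}{2}\alpha n^2-\frac{g(2-g)}{12}\alpha^2n,\qquad
\hat w(q)=\frac{2\pi|q|}{e^{2\pi|q|/\alpha}-1}.
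\end{equation}
We state the results first and prove them afterwards.

(1) \emph{For every $n$, $\alpha$ and $0\le g<1/2$,}
\begin{equation}
\label{eq:main}
0\le e-e_0\le\frac{7\zeta(3)}{2\pi^4}\,g\alpha^3+16gn^2\sum_{r=1}^\infty\hat w(rq_0).
\end{equation}
The last term is exponentially small when $(1-2g)n\gg\alpha$. The gas is thus stable, and $e_0$ gives the first three terms of its high-density expansion.

(2) \emph{For fixed $N$, $L$ and $\alpha$, the distance between the normalized ground state of $H$ and $\Psi_0$, with a suitable phase, tends to zero as $g\to1/2$.} The ground state therefore becomes the dimer condensate of Sec.~\ref{sec:cond}.

(3) \emph{At every fixed density, $e\to\pi^2n^3/12$ as $g\to0$, and $e\to-\alpha^2n/16$ as $g\to1/2$.} The first value is that of the ideal Fermi gas. The second is the binding energy of the dimers alone, as in an ideal Bose gas of molecules.

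The starting point is that $w=v_0-v$ is smooth and positive definite. Indeed, the Fourier transform of $1/x^2-\alpha^2/[4\sinh^2(\alpha x/2)]$ is $\hat w(q)$, so Poisson summation gives $w(x)=L^{-1}\sum_q\hat w(q)e^{iqx}$. We have $\hat w(0)=\alpha$, and $w(0)\to\alpha^2/12$ as $L\to\infty$. Now
\begin{equation}
\label{eq:diff}
H-H_0=g\sum_{i<j}(1-2g+\bm\sigma_i\cdot\bm\sigma_j)\,w(x_{ij})
\end{equation}
is bounded. Hence $H$ is essentially self-adjoint on the admissible functions of the ring and has a discrete spectrum. Adding and subtracting the terms with $i=j$ gives the exact identity
\begin{align}
\label{eq:split}
H&=H_0+\frac{g(1-2g)\alpha N^2}{2L}-g(2-g)Nw(0)+R,\\
R&=\frac{g}{2L}\Big[(1-2g)\sum_{q\ne0}\hat w(q)\,n_q^\dagger n_q+\sum_q\hat w(q)\,\bm s_q^\dagger\cdot\bm s_q\Big]\ge0 .
\end{align}
Dropping $R$ and using \req{eq:E0} proves the lower bound in (1). Letting $L\to\infty$ at fixed $N$ also gives $H\ge-g(2-g)\alpha^2N/12$ on the line, where we take the Friedrichs extension.

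For the upper bound we use $\Psi_0$ as a trial state, so that $e-e_0\le\limsup\langle R\rangle_0/L$. By \req{eq:Sbound}, the momenta $|q|\le q_0$ contribute at most
\begin{equation}
\frac{gn}{2}\int\frac{dq}{2\pi}\,\hat w(q)\,\frac{(1+3\cdot2)|q|}{k_F}=\frac{7\zeta(3)}{2\pi^4}\,g\alpha^3 .
\end{equation}
We divide the remaining momenta into windows of $m_0$ harmonics. There are two signs of $q$ and four fluctuating components, and $\hat w$ decreases with $|q|$. The bound of $4N^2$ per window then gives the last term in \req{eq:main}.

To prove (2), note that $s_q^z$ vanishes on fully paired configurations. By Sec.~\ref{sec:cond}, $\langle\bm s_q^\dagger\cdot\bm s_q\rangle_0=3NS_s(q)\to0$ for each $q$ as $g\to1/2$. The density term of $R$ carries the factor $1-2g$, and $\sum_q\hat w(q)$ converges. Thus $\langle R\rangle_0\to0$. For the true ground state $\Psi$, the variational principle, \req{eq:split} and \req{eq:gap} give
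\begin{equation}
\frac{2\pi^2}{L^2}\left(1-|\langle\Psi|\Psi_0\rangle|^2\right)\le\langle\Psi|H_0-E_0|\Psi\rangle\le\langle R\rangle_0\to0 .
\end{equation}

In (3), the limit $g\to0$ and the lower bound for $g\to1/2$ follow from \req{eq:main}. For the matching upper bound, divide the ring into cells of length $\ell=2m/n$, with $m$ odd and $2m$ atoms in each. The last cell may be larger and hold any admissible singlet; it contributes $O(1)$. In every other cell take $\chi\Psi_0^{(\ell)}$, where $\Psi_0^{(\ell)}$ is the ground state of $H_0$ on a ring of length $\ell$. The cutoff is $\chi=\prod_jh(x_j/\ell)$, with $h$ a fixed real smooth function supported inside $(0,1)$. The antisymmetrized product over cells is admissible.

Each cell is a singlet, so $\langle P_{ij}\rangle=1/2$ for atoms in different cells. Their interaction $2g(g-\frac12)v$ is nonpositive and can be dropped. Inside a cell we use \req{eq:diff} with $w$ replaced by $\tilde w=v_0^{(\ell)}-v$. This function is smooth on the support of $\chi$, and $\tilde w(0)\to\pi^2/(3\ell^2)+\alpha^2/12$ as $L\to\infty$. The double commutator of $\chi$ with $H_0$ gives
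\begin{equation}
\langle\chi\Psi_0^{(\ell)}|H_0-E_0|\chi\Psi_0^{(\ell)}\rangle=\|(\nabla\chi)\Psi_0^{(\ell)}\|^2 .
\end{equation}
In a singlet we may replace $\bm\sigma_i\cdot\bm\sigma_j$ by $3\sigma_i^z\sigma_j^z$, and Sec.~\ref{sec:cond} then applies to all the averages. As $g\to1/2$, the spin terms between different dimers cancel, and the energy per atom tends to
\begin{equation}
\frac{\pi^2}{4\ell^2}+\frac{C_h}{\ell^2}-\frac34\tilde w(0)=-\frac{\alpha^2}{16}+\frac{C_h}{\ell^2},\qquad C_h=\frac{\int h^2h'^2}{\int h^4}.
\end{equation}
Letting $\ell\to\infty$ completes the proof.

\subsection{Fermi Sea of Two-Strings without a Limiting Fermi Momentum}
\label{sec:sea}

From here on we assume the asymptotic Bethe ansatz \cite{SS,Book}, which quantizes the scattering states of the line on a large ring, together with the string hypothesis. The spin part of \req{eq:S} is that of the attractive Yang-Gaudin model. The nested equations are therefore
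\begin{equation}
\label{eq:BA}
\begin{split}
e^{ik_jL}&=\prod_{l\ne j}a(k_l-k_j)\prod_\beta\frac{k_j-\Lambda_\beta-ic/2}{k_j-\Lambda_\beta+ic/2},\\
\prod_j\frac{\Lambda_\beta-k_j-ic/2}{\Lambda_\beta-k_j+ic/2}&=\prod_{\gamma\ne\beta}\frac{\Lambda_\beta-\Lambda_\gamma-ic}{\Lambda_\beta-\Lambda_\gamma+ic}.
\end{split}
\end{equation}
Write $a=e^{i\theta_a}$. For two-strings $k=\Lambda\pm ic/2$, the phase shift between dimers is
\begin{equation}
\theta(\Lambda)=-2\arctan\frac{\Lambda}{c}+2\theta_a(\Lambda)+\theta_a(\Lambda+ic)+\theta_a(\Lambda-ic).
\end{equation}
The shifts by $\pm ic$ stay inside the strip of analyticity of $\theta_a$ precisely when $g<1/2$. With $K=\theta'/2\pi$, the density $\rho$ of dimers obeys
\begin{equation}
\label{eq:rho}
\rho(\Lambda)-\int_{-Q}^QK(\Lambda-\Lambda')\rho(\Lambda')\,d\Lambda'=\frac1\pi,\qquad
n=2\int_{-Q}^Q\rho\,d\Lambda,\qquad e=\int_{-Q}^Q\Big(2\Lambda^2-\frac{c^2}{2}\Big)\rho\,d\Lambda .
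\end{equation}

Summing the product in \req{eq:S} term by term, the Fourier transform of $\theta_a'/2\pi$ is $\hat K_a=(e^{c|\omega|}-1)/(e^{\alpha|\omega|}-1)$. Thus $\hat K=-e^{-c|\omega|}+(2+2\cosh c\omega)\hat K_a$, and the symbol of \req{eq:rho} factorizes:
\begin{equation}
\label{eq:symbol}
\mathcal L(\omega)\equiv1-\hat K(\omega)=\left(1+e^{-c|\omega|}\right)\frac{1-e^{-(\alpha-2c)|\omega|}}{1-e^{-\alpha|\omega|}},\qquad 1-2g\le\mathcal L\le2 .
\end{equation}
For the kernel of Ref.~\cite{RA} the same calculation gives $(1+e^{-c_2|\omega|})(1-e^{-(c_1-c_2)|\omega|}-e^{-c_1|\omega|})$. This equals $-2$ at $\omega=0$, which is the origin of $Q^*$. The symbol (\ref{eq:symbol}) is positive everywhere, so \req{eq:rho} has a unique solution for every $Q$.

This solution is also positive. Write $\mathcal L=(1-\hat K_1)/(1-\hat K_2)$, with
\begin{equation}
\hat K_1=e^{-(\alpha/2-c)|\omega|}\frac{\sinh c\omega}{\sinh(\alpha\omega/2)},\qquad
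\hat K_2=\frac{e^{-c|\omega|/2}}{2\cosh(c\omega/2)} .
\end{equation}
Then $K_1$ and $K_2$ are convolutions of Lorentzians with the functions
\begin{equation}
\frac{\sin2\pi g}{\alpha\left[\cosh(2\pi\Lambda/\alpha)+\cos2\pi g\right]}\qquad\text{and}\qquad s(\Lambda)=\frac{1}{2c\cosh(\pi\Lambda/c)},
\end{equation}
respectively. Both kernels are therefore positive, even and decreasing in $|\Lambda|$. Their integrals are $2g$ and $1/2$.

Let $\Theta$ be the indicator function of $[-Q,Q]$, and extend $\rho$ to the whole line by \req{eq:rho}. Then $(1-K*)(\Theta\rho)=1/\pi-(1-\Theta)\rho$. Applying $1-K_2*$ gives
\begin{equation}
\label{eq:fixed}
\rho=\frac1{2\pi}+\mathcal K[\rho],\qquad \mathcal K[f]=K_1*(\Theta f)+K_2*\big((1-\Theta)f\big).
\end{equation}
The map $\mathcal K$ preserves positivity. On integrable functions it is a contraction, with norm at most $\max(2g,1/2)$. Since $\rho-1/\pi$ is integrable, iteration from the constant $1/\pi$ converges to $\rho$. Hence $\rho\ge1/2\pi$.

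Finally, $\pi n/2$ is the maximum of $2\int f-\langle f,\mathcal Lf\rangle$ over functions supported in $[-Q,Q]$. It is continuous in $Q$, and strictly increasing because the maximizer $\pi\rho$ is positive on the whole interval. With \req{eq:symbol} we conclude that \emph{every density corresponds to exactly one Fermi sea, whose density of states is positive, and}
\begin{equation}
\tfrac12(1-2g)k_F\le Q\le k_F .
\end{equation}
There is no limiting Fermi momentum.

The sea is also stable against rearranging the dimers. Their dressed energy is defined by
\begin{equation}
\label{eq:dressed}
\epsilon^b=2\Lambda^2-\frac{c^2}{2}-2\mu+K*(\Theta\epsilon^b),\qquad\epsilon^b(\pm Q)=0 ,
\end{equation}
and the second condition fixes $\mu$ because $\rho(Q)>0$. Differentiating and repeating the steps that led to \req{eq:fixed}, we obtain $\partial_\Lambda\epsilon^b=2\Lambda+\mathcal K[\partial_\Lambda\epsilon^b]$, with symmetric integration at infinity. On odd functions, $\mathcal K$ acts through the kernels $K_i(\Lambda-\Lambda')-K_i(\Lambda+\Lambda')$, which are nonnegative for $\Lambda,\Lambda'>0$. Iteration from $4\Lambda$ then gives $\partial_\Lambda\epsilon^b\ge2\Lambda$ for $\Lambda>0$. Therefore
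\begin{equation}
\label{eq:signs}
\epsilon^b<0\quad\text{for }|\Lambda|<Q,\qquad\quad\epsilon^b\ge\Lambda^2-Q^2\quad\text{for }|\Lambda|>Q .
\end{equation}

\subsection{BCS and BEC Limits}

The two contact models are limits of \req{eq:symbol}:
\begin{equation}
\begin{aligned}
\mathcal L&\to1+e^{-c|\omega|}&&\text{for }\alpha\to\infty\text{ at fixed }c,\\
\mathcal L&\to1-e^{-c_B|\omega|}&&\text{for }\alpha\to\infty\text{ at fixed }c_B=(1-2g)\alpha .
\end{aligned}
\end{equation}
The first is the attractive Yang-Gaudin model with coupling $c$. The second is the Lieb-Liniger model of molecules with repulsion $c_B=c_1-c_2$, which may be arbitrarily weak. The spinless $1/\sinh^2$ gas is a known deformation of the Lieb-Liniger model \cite{Book,Rist}; here that model describes composite particles. The differences between the symbols have integrals $O(c/\alpha^2)$ and $O(c_B/\alpha^2)$, respectively, so the kernels converge uniformly.

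The bound (\ref{eq:main}) offers an independent test of the Bethe ansatz, which we carry out by formal perturbation theory. For $Q\gg\alpha$ we have $\mathcal L=\mathcal L_0(1+c|\omega|/2+\dots)$, with $\mathcal L_0=2(1-2g)$. In zeroth order,
\begin{equation}
\rho=\frac{1}{\pi\mathcal L_0},\qquad\epsilon^b=\frac{2(\Lambda^2-Q^2)}{\mathcal L_0},\qquad Q=\frac{\pi\mathcal L_0n}{4},
\end{equation}
which reproduces the first term of $e_0$. The first-order shift is $-\int_{-Q}^Q\epsilon^b\,\delta\mathcal L\,\rho$. Inside the sea, the operator $|\omega|$ maps $\Theta$ to $2Q/[\pi(Q^2-\Lambda^2)]$. The shift is thus $4cQ^2/(\pi^2\mathcal L_0)=g(1-2g)\alpha n^2/2$, in agreement with the second term of $e_0$.

\subsection{Spin Gap and Response to a Magnetic Field}
\label{sec:field}

An unpaired atom scatters off a dimer with the phase $-2\arctan(2k/c)+\theta_a(k+ic/2)+\theta_a(k-ic/2)$. The corresponding kernel is
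\begin{equation}
\hat K_s=-e^{-c|\omega|/2}+2\cosh(c\omega/2)\,\hat K_a=-\frac{\mathcal L(\omega)}{2\cosh(c\omega/2)} .
\end{equation}
Its dressed energy is $\epsilon^u=k^2-\mu+K_s*(\Theta\epsilon^b)$. We insert \req{eq:dressed} and use $s*(2\Lambda^2-c^2/2-2\mu)=k^2-\mu$. As in the Yang-Gaudin model \cite{Takahashi}, the result is $\epsilon^u=s*\big((1-\Theta)\epsilon^b\big)$.

The function $(1-\Theta)\epsilon^b$ is even and nondecreasing in $|\Lambda|$, so $\epsilon^u$ is smallest at $k=0$. By \req{eq:signs}, the spin gap is
\begin{equation}
\Delta=\int_{|\Lambda|>Q}\frac{\epsilon^b(\Lambda)\,d\Lambda}{2c\cosh(\pi\Lambda/c)}\ \ge\ \int_{|\Lambda|>Q}\frac{(\Lambda^2-Q^2)\,d\Lambda}{2c\cosh(\pi\Lambda/c)}>0 .
\end{equation}
It is positive at every density and for every $0<g<1/2$, and it equals $c^2/4$ at $Q=0$. The gas stays fully paired as long as the Zeeman energy gained by an unpaired atom is below $\Delta$. Pairs can be broken at a finite cost throughout the crossover.

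\section{Conclusion}

We have shown that one integrable Hamiltonian of spin-1/2 fermions connects the free Fermi sea to a condensate of point-like dimers. The mechanism is expressed by \req{eq:dA}: the Pauli principle protects every cluster except the singlet pair, which shrinks to a point at $g=1/2$. The commuting charges, the complete spectrum at $\alpha=0$, the condensation limit and the bounds (\ref{eq:main}) were derived directly from the Hamiltonian. Through \req{eq:map}, the model supplies an integrable counterpart to the whole crossover regime of Ref.~\cite{RA}, and it has no limiting Fermi momentum.

The equation of state at intermediate densities and the spin gap rest on the asymptotic Bethe ansatz and the string hypothesis, which we have tested but not proved. The bright-soliton regime $c_1<c_2$ of Ref.~\cite{RA} would correspond to $g>1/2$ and lies outside the model. The interaction and its short-distance condition are special, as in any integrable model, and we do not propose an experimental realization. The model may be most useful as a benchmark for approximate theories of pairing across the full crossover.

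\end{document}
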